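# Hybrid compact stars with finite strange quark mass and dark energy: a decay law for the maximum mass and radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we bound the mass and radius of isotropic compact stars in which quark matter is admixed with dark energy, with $p^{de}=\omega\rho^{de}$ and $\rho^{de}=\beta\rho^Q$. Roy et al. found numerically, in the MIT bag model, that the maximum mass decreases with $\beta$. We prove that
$$M_{max}(\beta)\le \frac{1+3\omega\beta}{1+\beta}\,M_{max}(0),$$
and that the largest radius falls at least as the $2/3$ power of the same factor. The result holds for every self-bound quark equation of state whose sound speed obeys $p/\rho\le v^2\le 1/3$. This class contains the exact bag model with any realistic strange quark mass. Known scaling arguments give only the square root of this factor. The mass bound lies within 4% of the published numerical values. In the usual window of bag constants, a static star of $1.94\,M_\odot$ requires $\beta<0.0091$ for $\omega=-1$ and $\beta<0.019$ for $\omega=-1/3$. Finally, dark energy cannot raise the maximum mass of the model even if the bag constant is lowered as far as the stability of nuclei then allows.

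## 1 Introduction

Stellar collapse may leave behind objects made of deconfined quarks. If strange quark matter is the ground state of matter [1–3], such stars are self-bound, and in the MIT bag model their maximum mass is close to $2\,M_\odot$ [2,4]. Pulsars of about this mass are observed [5], so even a small additional component in the interior can be tested.

Following Chapline's proposal of dark energy stars [6], several authors have studied a negative-pressure component whose density is tied to that of matter [7–9]. Roy, Goswami, Bhattacharjee and Chattopadhyay [10] combined it with the bag model at finite strange quark mass $m_s$, taking $-1\le\omega\le-1/3$. They obtained the range $0<\beta<-1/(3\omega)$ from causality. Integrating the Tolman-Oppenheimer-Volkoff (TOV) equations for selected parameters, they found that the maximum mass and radius decrease with $\beta$. The largest mass they reported is $2.012\,M_\odot$.

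For linear equations of state (EoS), the maximum mass is known from numerical integration and approximate formulae [11,12]. For a general EoS $\rho=\varrho(p)$, two tools are available. The first is the scaling law [2,4]: replacing $\varrho(p)$ by $K\varrho(p/K)$ multiplies all masses and radii by $K^{-1/2}$. The second is the principle that softer matter supports less mass. It goes back to Rhoades and Ruffini [13], was reviewed critically by Hartle [14], and was recently revisited with optimal control theory by Sun and Lattimer [15]. We shall see that dark energy multiplies the density at fixed pressure by at least
$$K=\frac{1+\beta}{1+3\omega\beta}.\tag{1}$$
Since $K\varrho(p)\ge K\varrho(p/K)$, these two tools give $M_{max}(\beta)\le K^{-1/2}M_{max}(0)$. We know of no stronger estimate that is valid for a general class of EoS.

The new results of this paper are the following.

- The exponent $1/2$ is raised to $1$ for the mass and to $2/3$ for the radius, for every self-bound EoS with $p/\rho\le v^2\le1/3$.
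- Under $v^2\le 1/3$ alone, $M_{max}(\beta)<12K^{-2}M_{max}(0)$. This order of decay is optimal as $\beta\to-1/(3\omega)$.
- The maximum mass over the whole stability window of the model is attained at $\beta=0$, although dark energy opens the window to smaller bag constants. Our argument for this needs the full exponent $1$.

We use homology variables of the kind introduced for Newtonian stars [16] and used in general relativity by Bondi [17]. Relaxing the TOV equation to an inequality is also an established device; see Ref. [18] for a recent treatment. The new ingredients are two interior estimates (Lemmas 2 and 3) and a deformation of the star that exploits them (Lemma 4).

The paper is arranged as follows. Sec. 2 treats the quark EoS and Sec. 3 the field equations. The mass and radius bounds are proved in Sec. 4. Sec. 5 compares them with numerical values and observations, and Sec. 6 treats the stability window. Sec. 7 discusses the results. We set $G=c=1$.

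## 2 Thermodynamics of quarks

By an EoS we mean a $C^1$ function $\rho=\varrho(p)$ on $[0,\infty)$ with $\varrho(0)>0$ and $d\varrho/dp=1/v^2>0$. We use two conditions:
$$\text{(C1)}\quad v^2\le\tfrac13,\qquad\qquad \text{(C2)}\quad v^2\ge p/\rho .$$
Condition (C2) says that $p/\rho$ does not decrease under compression. Both conditions are preserved by $\varrho\to K\varrho$ with $K\ge1$. Both hold for $\varrho=3p+4B$ with constant $B>0$.

Consider now free, cold, charge-neutral matter in weak equilibrium, with massless $u$, $d$ and $e$ [10,19]. Put $\mu=\mu_d=\mu_s$, $\mu_u=t\mu$, $\mu_e=(1-t)\mu$ and $k=\sqrt{\mu^2-m_s^2}$. For $\mu\le m_s$, set $k$ and the integrals below to zero. With bag constant $B_g$,
$$\rho^Q=B_g+F,\qquad p^Q=\tfrac13(F-T)-B_g,\tag{2}$$
where
$$F=\frac{\mu^4}{4\pi^2}\left[3+3t^4+(1-t)^4\right]+\frac3{\pi^2}\int_{m_s}^\mu E^2\sqrt{E^2-m_s^2}\,dE,\qquad T=\frac{3m_s^2}{\pi^2}\int_{m_s}^\mu\sqrt{E^2-m_s^2}\,dE .$$
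Charge neutrality reads $2t^3-(1-t)^3=1+k^3/\mu^3$.

**Proposition 1.** *The EoS (2) satisfies $\rho^Q\ge3p^Q+4B_g$ and (C1) for every $m_s$. It satisfies (C2) if $m_s^4\le4\pi^2B_g$.*

*Proof.* Neutrality shows that $t\in(3/4,1]$ and that $t$ is nondecreasing in $\mu$. The integral in $F$, divided by $\mu^4$, is also nondecreasing. Hence $F/\mu^4$ is nondecreasing, and
$$\mu\frac{dF}{d\mu}\ge4F\ge\frac{3\mu^4}{\pi^2}>\frac{3m_s^2\mu k}{\pi^2}=\mu\frac{dT}{d\mu}\ge0 .$$
So $p^Q$ increases with $\mu$, and (2) defines an EoS. The first two claims follow because $\rho^Q-3p^Q=4B_g+T$, with $T$ nonnegative and nondecreasing.

Next, the integral in $T$ equals $\int_0^kq^2dq/\sqrt{q^2+m_s^2}\ge k^3/(3\mu)$. Therefore
$$\mu\frac{dT}{d\mu}-3T\le\frac{3m_s^4k}{\pi^2\mu}\le12B_g ,$$
that is, $d\ln(4B_g+T)/d\ln\mu\le3$. For $p^Q\ge0$ we have $F\ge3B_g$, so $d\ln\rho^Q/d\ln\mu\ge4F/(F+B_g)\ge3$. Thus $1-3p^Q/\rho^Q=(4B_g+T)/\rho^Q$ is nonincreasing, which is (C2). ∎

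For $B_g\ge57.55$ MeV/fm³, the condition on $m_s$ holds up to $363$ MeV.

## 3 Einstein field equations

Let $\rho^Q=\varrho(p^Q)$, and let $\beta\ge0$ and $\omega\le0$. The total density and total radial pressure are
$$\rho=(1+\beta)\rho^Q,\qquad p=p^Q+\omega\beta\rho^Q .$$
With $\Delta=p_t-p$ the pressure anisotropy, the static field equations reduce to
$$\frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{dp}{dr}=-\frac{(\rho+p)(m+4\pi r^3p)}{r(r-2m)}+\frac{2\Delta}{r}.\tag{3}$$

A *configuration* of radius $R$ and mass $M=m(R)$ has the following properties:

- $\rho$ is bounded and piecewise continuous, and $m=\int_0^r4\pi s^2\rho\,ds<r/2$;
- $p$ is continuous, piecewise $C^1$, positive for $r<R$, and zero at $R$.

We call it *$\varrho$-supported* if
$$\rho\ge\varrho(p),\qquad -\frac{dp}{dr}\ge\frac{(\rho+p)(m+4\pi r^3p)}{r(r-2m)}.\tag{4}$$
We call it a *$\varrho$-star* if both relations are equalities. Let $\mathcal M[\varrho]$ and $\mathcal R[\varrho]$ be the suprema of the masses and radii of all $\varrho$-stars. They are finite because $\frac{4\pi}{3}\varrho(0)R^3\le M<R/2$.

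We use the standard existence theory [20,21]. For each central pressure $P>0$ there is exactly one $\varrho$-star. Its profile, mass $M(P)$ and radius $R(P)$ depend continuously on $P$, and $M(P),R(P)\to0$ as $P\to0$.

Assume (C1). Inside the hybrid star $p^Q=p-\omega\beta\rho^Q\ge p\ge0$, so $\rho^Q\ge\varrho(p)-3\omega\beta\rho^Q$. This forces $1+3\omega\beta>0$ and gives
$$\rho\ge K\varrho(p),\tag{5}$$
with $K$ as in (1). Equality holds for $\varrho=3p+4B$. Hence every hybrid star with $\Delta\le0$ is $K\varrho$-supported.

### 3.1 Comparison of configurations

The next lemma is a form of the principle that softer matter supports less mass. We do not claim the principle as new, but we need this precise version and so prove it.

**Lemma 1.** *Given a $\varrho$-supported configuration, there is a $\varrho$-star with the same mass, no smaller radius and no larger central pressure.*

*Proof.* Use $m$ as the coordinate, and put $w(m,r)=\sqrt{1-2m/r}$ and $U=1/(pw)$. Since $\rho\,dr=dm/(4\pi r^2)$, the second inequality in (4) is equivalent to
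$$\frac{dU}{dm}-\frac{4\pi r}{w^3}\frac{dr}{dm}\ \ge\ \mathcal F(m,r,U):=\frac{mU^2}{4\pi r^4w}+\frac{2U}{rw^2}.\tag{6}$$
Label the given configuration by $S$, and let $M$ be its mass. For the $\varrho$-star with central pressure $P$, define
$$V(s)=U_S+\int_{r_S}^s\frac{4\pi s'\,ds'}{w(m,s')^3},\qquad D(m)=U-V(r).$$

Suppose that $r\ge r_S$ and $D\ge0$ at some $m$. Then $U\ge U_S$ and $w\ge w_S$, so $p\le p_S$, with strict inequality if $D>0$. By (6),
$$\frac{dD}{dm}\le\mathcal F(m,r,U)-\mathcal F(m,r_S,U_S)-\int_{r_S}^r\frac{12\pi}{w^5}\,ds .$$
The function $s^4w(m,s)$ increases with $s$, and $sw^2=s-2m$. Therefore
$$\frac{d}{ds}\mathcal F(m,s,V(s))\le-\frac{2V}{s^2w^4}+\frac{2mV}{s^3w^4}+\frac{8\pi}{w^5}\le\frac{8\pi}{w^5}.$$
Combining the last two inequalities and using the convexity of $\mathcal F$ in $U$,
$$\frac{dD}{dm}\le\mathcal F(m,r,U)-\mathcal F(m,r,V(r))\le D\,\partial_U\mathcal F(m,r,U).\tag{7}$$
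The coefficient $\partial_U\mathcal F$ is $O(m^{-1/3})$ at the centre, and hence integrable there.

Let $\mathcal A$ be the set of $P$ for which $M(P)<M$ and $D>0$ on $[0,M(P))$. It contains all small $P$, because $U\ge1/P$. It is open by continuous dependence, since $D\to+\infty$ as $p\to0$ while $m$ stays away from $M$.

For $P\in\mathcal A$, the condition $D(0)>0$ gives $P<p_S(0)$. Thus $r>r_S$ near the centre. This inequality persists, because $p<p_S$ implies
$$\frac{d}{dm}(r^3-r_S^3)=\frac{3}{4\pi}\left(\frac1{\varrho(p)}-\frac1{\rho_S}\right)>0 .$$

Let $(0,P_*)$ be the first component of $\mathcal A$, so that $P_*\le p_S(0)$. By continuity, the star with central pressure $P_*$ has $M(P_*)\le M$, $r\ge r_S$ and $D\ge0$. Suppose that $M(P_*)<M$. Then $D\to+\infty$ at its surface. By (7) and Gronwall's inequality, $D$ would stay zero after any zero, so it has none. Thus $P_*\in\mathcal A$, a contradiction. Hence $M(P_*)=M$, and $r\ge r_S$ gives the claim about the radius. ∎

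### 3.2 Bounds on the interior variables

For a $\varrho$-star, define
$$x=\frac p\rho,\qquad u=\frac{4\pi r^3\rho}{m}=3-y,\qquad \sigma=ux,\qquad z=\frac{m}{r-2m},$$
$$g=(1+\sigma)z,\qquad Z=(3+\sigma)g,\qquad j=\frac{x}{v^2},\qquad b=\frac1{r^3}\int_0^rj\,s^2ds .$$
The density decreases outward, so $y\ge0$. With a dot denoting $r\,d/dr$, the TOV equations give
$$\dot m=um,\qquad \dot z=z(1+2z)(2-y),\qquad \dot\sigma=y(\sigma+g)-Z,$$
$$\dot x=-(1+x)(1-j)g,\qquad \dot y=-uy+\frac{Z-yg}{v^2},\qquad \dot b=j-3b .$$
Here $Z-yg=(u+\sigma)g\ge0$. Differentiating $Z=(3+\sigma)(1+\sigma)z$ yields
$$\dot Z=2Z-2\sigma zZ-yz\,(3-\sigma^2+2g).\tag{8}$$

**Lemma 2.** *If $v^2\le\alpha\le1/3$, then throughout every $\varrho$-star*
$$x\le\alpha,\qquad y\ge\frac{Z}{5\alpha},\qquad 3g\le Z\le5(3\alpha-\sigma).\tag{9}$$

*Proof.* Since $\varrho(p)\ge p/\alpha$, we have $x\le\alpha$ and $\sigma\le\alpha u\le1$. Put $W=y-Z/(5\alpha)$. By (8),
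$$\dot W+uW\ge\frac1\alpha\left[Z-yg-\frac{uZ+\dot Z}{5}\right]=\frac{z}{5\alpha}\Big[y(1-\sigma+2g)+2\sigma Z\Big]\ge0 .$$
Thus $mW$ is nondecreasing. It vanishes at the centre, so $W\ge0$. Finally, $Z\le5\alpha(3-u)\le5(3\alpha-\sigma)$. ∎

**Lemma 3.** *Under (C1), and with $X=3x$, every $\varrho$-star satisfies*
$$1-3b\le(1-X)\left(1-\frac Z6\right).\tag{10}$$

*Proof.* Let $E=(1-X)(1-Z/6)-(1-3b)$. Then
$$\dot E+3E=-3(1-j)\Big[1-(1+x)g\big(1-\tfrac Z6\big)\Big]+(1-X)\Big(3-\frac Z2-\frac{\dot Z}6\Big).$$
Apply Lemma 2 with $\alpha=1/3$. It gives $Z\le5$, and the square bracket is positive because
$$(1+x)g\big(1-\tfrac Z6\big)\le\tfrac49Z\big(1-\tfrac Z6\big)\le\tfrac23 .$$
Condition (C1) gives $1-j\le1-X$. Also $3(1+x)g\ge Z$, because $\sigma\le3x$. Hence
$$\dot E+3E\ge\frac{1-X}{6}\big(3Z-Z^2-\dot Z\big)=\frac{1-X}{6}\Big[Z-Z^2+2\sigma zZ+yz(3-\sigma^2+2g)\Big].$$
Inserting $y\ge3Z/5$, we obtain
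$$\dot E+3E\ge\frac{(1-X)Z}{6(1+\sigma)}\,Q,\qquad Q=1+\sigma+\tfrac65(g^2-g)-2\sigma g-\tfrac85\sigma^2g .$$
Now use $g^2-g\ge-\frac14$, $g\le\frac53(1-\sigma)$ and $\sigma(1-\sigma)\le\frac14$:
$$Q\ge\tfrac7{10}+\sigma-\tfrac{10}3\sigma(1-\sigma)-\tfrac23\sigma=\tfrac{10}3\left(\sigma-\tfrac9{20}\right)^2+\tfrac1{40}>0 .$$
So $r^3E$ is nondecreasing. It vanishes at the centre, and therefore $E\ge0$. ∎

## 4 Maximum mass

We first remove a small amount of dark energy from a star and show that a heavier star results. The deformation enlarges all masses, lowers all pressures, and lets each layer expand according to the EoS. The extra expansion is measured by $b$, and Lemma 3 shows that it is large enough to offset the relativistic terms in (3).

**Lemma 4.** *Let $\varrho$ satisfy (C1), and fix $P_0>0$ and $K_1\ge1$. Suppose that either*

*(a) (C2) holds and $\gamma<1$, or*

*(b) $\displaystyle\gamma<\gamma_0(\alpha):=2-\frac{33\alpha}{2(1+10\alpha)}$, where $\alpha=1/(3K_1)$.*

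*Then there is $\varepsilon_0>0$ such that the following holds for all $K\ge K_1$ and $0<\varepsilon\le\varepsilon_0$. If a $K\varrho$-star has mass $M$, radius $R$ and central pressure at most $P_0$, then some $e^{-\varepsilon}K\varrho$-star has mass $e^{\gamma\varepsilon}M$, radius at least $e^{(1+\gamma)\varepsilon/3}R$ and central pressure at most $P_0$.*

*Proof.* Take $\kappa=1/2$ in case (a) and $\kappa=0$ in case (b). Starting from the given star, set
$$\tilde m=e^{\gamma\varepsilon}m,\qquad \tilde p=e^{-\kappa\varepsilon}p,\qquad \tilde\rho=e^{-\varepsilon}K\varrho(\tilde p),\qquad \tilde r^3=3e^{(1+\gamma)\varepsilon}\int_0^r\frac{\varrho(p)}{\varrho(\tilde p)}\,s^2ds .$$
Then $d\tilde m=4\pi\tilde r^2\tilde\rho\,d\tilde r$ and $\tilde r\ge e^{(1+\gamma)\varepsilon/3}r$. By Lemma 1, it suffices to show that this configuration is $e^{-\varepsilon}K\varrho$-supported.

In the mass coordinate, the second inequality in (4) reads
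$$-\frac{dp}{dm}\ge\mathcal G:=\frac{m}{4\pi r^4}(1+x)(1+\sigma)(1+2z).\tag{11}$$
We have $-d\tilde p/d\tilde m=e^{-(\kappa+\gamma)\varepsilon}\mathcal G$. So we must show that $\ln(\tilde{\mathcal G}/\mathcal G)+(\kappa+\gamma)\varepsilon\le0$.

Put $a=(2\gamma-1)/3$, and let $\delta$ denote $d/d\varepsilon$ at $\varepsilon=0$. Since $j=d\ln\varrho/d\ln p$,
$$\delta\ln r=\frac{1+\gamma}3+\kappa b,\qquad \delta\ln\frac mr=a-\kappa b,$$
$$\delta\ln x=1-\kappa+\kappa j,\qquad \delta\ln\sigma=1-\kappa+3\kappa b .$$
Also $\delta\ln(1+2z)=2z\,\delta\ln(m/r)$. Hence $\ln(\tilde{\mathcal G}/\mathcal G)+(\kappa+\gamma)\varepsilon=\varepsilon H+o(\varepsilon)$, where
$$H=a(1+2z)-1+\frac{x}{1+x}+\frac{\sigma}{1+\sigma}+\kappa\left[\frac{1-b(4+\sigma+2g)}{1+\sigma}-\frac{x(1-j)}{1+x}\right].\tag{12}$$

The remainder is uniform in the radius, in the star and in $K$. Indeed, $j(p)$ does not depend on $K$ and is uniformly continuous on $[0,P_0]$, while Lemma 2 gives $x\le1/3$, $\sigma\le1$ and $z\le5/3$. The last bound also ensures that $2\tilde m<\tilde r$ for small $\varepsilon$.

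Since $\partial H/\partial\gamma\ge2/3$, it is enough to prove $H\le0$ at the limiting value of $\gamma$. For any smaller $\gamma$, $H$ is then bounded above by a negative constant, and the lemma follows.

*Case (a).* With $a=1/3$ and $\kappa=1/2$, Eq. (12) becomes
$$6(1+\sigma)H=2g-5+\sigma+\frac{3x(1+j)(1+\sigma)}{1+x}+(1-3b)(4+\sigma+2g).$$
By (C2), $j\le1$. As $0\le X\le1$,
$$\frac{3x(1+j)}{1+x}\le\frac{6X}{3+X}\le2X-\frac{X^2}2 .$$
By Lemma 3 and $Z\ge3g$,
$$(1-3b)(4+\sigma+2g)\le(1-X)\big(1-\tfrac g2\big)(4+\sigma+2g)\le(1-X)(4+\sigma-g^2).$$
Therefore
$$6(1+\sigma)H\le-(1-g)^2-2X-\frac{X^2}2+Xg^2+\sigma\Big(2+X-\frac{X^2}2\Big).$$
The factor multiplying $\sigma$ is at most $5/2$. Lemma 2 gives $\sigma=X(1-y/3)\le X(1-3g/5)$. Writing $h=g-1$, so that $h\le2/3$, we arrive at
$$6(1+\sigma)H\le-(1-X)h^2+\frac{Xh}2-\frac{X^2}2 .$$
If $h\le X$, the right-hand side is nonpositive. If $h>X$, then $X<2/3$, and the right-hand side is at most
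$$-\frac{h^2}3+\frac{Xh}2-\frac{X^2}2=-\frac13\Big(h-\frac{3X}4\Big)^2-\frac{5X^2}{16}\le0 .$$

*Case (b).* The EoS $K\varrho$ has $v^2\le\alpha$. At $\gamma=\gamma_0(\alpha)$ we have $a=(1-\alpha)/(1+10\alpha)\ge2/13$. By (9),
$$(1+\sigma)H=a(1+\sigma+2g)-1+\frac{x(1+\sigma)}{1+x}\le a\Big(1+10\alpha-\frac{7\sigma}3\Big)-1+\alpha(1+\sigma)=\sigma\Big(\alpha-\frac{7a}3\Big).$$
This is nonpositive, because $7a/3\ge14/39>1/3$. ∎

We now pass to a finite change of the EoS.

**Theorem 1.** *Let $\varrho$ satisfy (C1), and let $K\ge1$.*

*(i) If (C2) holds, then for every $K\varrho$-star of mass $M$ and radius $R$ there is a $\varrho$-star of mass $KM$ and radius at least $K^{2/3}R$. In particular,*
$$\mathcal M[K\varrho]\le K^{-1}\mathcal M[\varrho],\qquad \mathcal R[K\varrho]\le K^{-2/3}\mathcal R[\varrho].$$

*(ii) Whether or not (C2) holds,*
$$K^{-2}\le\frac{\mathcal M[K\varrho]}{\mathcal M[\varrho]}\le K^{-2}\left(\frac{13K}{3K+10}\right)^{33/20}<12K^{-2}.$$

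*Proof.* (i) Let $P_0$ be the central pressure of the given star, and fix $\gamma<1$. Apply Lemma 4(a), with $K_1=1$, successively $n$ times with $\varepsilon=(\ln K)/n\le\varepsilon_0$. The result is a $\varrho$-star of mass $K^\gamma M$, radius at least $K^{(1+\gamma)/3}R$ and central pressure at most $P_0$. Now let $\gamma\to1$ along a sequence for which these central pressures converge. The limit is positive, since the masses do not tend to zero. Continuity of $M(P)$ and $R(P)$ gives the claim.

(ii) Partition $[1,K]$. On each subinterval, iterate Lemma 4(b) in the same way, with $K_1$ equal to the left endpoint. Letting each $\gamma$ approach its limiting value and refining the partition, we get
$$\ln\frac{\mathcal M[\varrho]}{\mathcal M[K\varrho]}\ge\int_1^K\gamma_0\Big(\frac1{3s}\Big)\frac{ds}s=2\ln K-\frac{33}{20}\ln\frac{13K}{3K+10}.$$
This is the upper bound, and $(13/3)^{33/20}<12$.

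For the lower bound, apply the Newtonian homology $(m,r,\rho,p)\to(m/K^2,r/K,K\rho,p)$ to a $\varrho$-star. Both $-dp/dm$ and $m/r^4$ are multiplied by $K^2$, while $x$, $\sigma$ and $z$ do not increase. By (11), the image is $K\varrho$-supported. Lemma 1 finishes the proof. ∎

The radius factor in the first statement of (i) cannot be improved. Light $K\varrho$-stars have mean density tending to $K\varrho(0)$, while every $\varrho$-star has mean density at least $\varrho(0)$.

Combining Eq. (5), Lemma 1 and Theorem 1 gives our main result.

**Theorem 2.** *Let the quark EoS satisfy (C1) and (C2), as the bag model does for $m_s^4\le4\pi^2B_g$. Let $M_0$ and $R_0$ be the suprema of the masses and radii of pure quark stars. Then every static hybrid star with $p_t\le p$, and in particular every isotropic one, obeys*
$$M\le\frac{1+3\omega\beta}{1+\beta}\,M_0,\qquad R\le\left(\frac{1+3\omega\beta}{1+\beta}\right)^{2/3}R_0 .\tag{13}$$
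*Under (C1) alone, $M<12K^{-2}M_0$.*

No stability assumption is needed. The parameters $\beta$ and $\omega$ may also vary inside the star, provided that $K$ is replaced by its infimum.

For the linear EoS $\varrho=3p+4B$, equality holds in (5), so the maximum mass of isotropic hybrid stars is $\mathcal M[K\varrho]$. By Theorem 1(ii), it vanishes exactly as $(1+3\omega\beta)^2$, up to constant factors, at the end of the causal range of $\beta$.

## 5 Physical implications

Table 1 compares the bounds with the TOV results in Table 2 of Ref. [10]. The bound (13) exceeds those values by 0.7% to 3.9%, whereas the scaling bound exceeds them by 5% to 18%.

**Table 1.** Maximum mass in $M_\odot$ for $B_g=60$ MeV/fm³ and $m_s=100$ MeV, using $M_0=1.92\,M_\odot$ from Ref. [10].

| $\omega$ | $\beta$ | $K$ | Scaling bound $K^{-1/2}M_0$ | Eq. (13) | Ref. [10] |
|---|---|---|---|---|---|
| $-1$ | 0.04 | 1.182 | 1.766 | 1.625 | 1.59 |
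| $-1$ | 0.06 | 1.293 | 1.689 | 1.485 | 1.43 |
| $-1/3$ | 0.04 | 1.083 | 1.845 | 1.772 | 1.76 |
| $-1/3$ | 0.06 | 1.128 | 1.808 | 1.703 | 1.68 |

We next give a bound that does not involve $m_s$. Let $B_*=57.55$ MeV/fm³ and $M_*=\mathcal M[3p+4B_*]$. We take the numerical value $M_*=2.012\,M_\odot$ from Ref. [10].

For any $m_s$, Proposition 1 and Eq. (5) give $\rho\ge K(3p+4B_g)$. Apply Lemma 1 and Theorem 1(i) to the massless EoS, and then use the scaling law. Every bag-model hybrid star with $p_t\le p$ then satisfies
$$M\le M_*\left(\frac{B_*}{B_g}\right)^{1/2}\frac{1+3\omega\beta}{1+\beta}.\tag{14}$$

If $B_g\ge B_*$, a star of mass $M$ therefore requires
$$\beta\le\frac{M_*-M}{M-3\omega M_*}.$$
PSR J0740+6620 has mass $2.08\pm0.07\,M_\odot$ [5]. We take $M=1.94\,M_\odot$, two standard deviations below the central value, and neglect rotation. The result is
$$\beta<0.0091\quad(\omega=-1),\qquad\qquad \beta<0.019\quad(\omega=-1/3).$$
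For comparison, causality alone allows $\beta$ up to $1/3$ and $1$ respectively. The energy-per-baryon condition of Ref. [10] at $B_g=B_*$ allows $0.080$ and $0.090$.

Equation (14) also shows when anisotropy is indispensable. Ref. [10] fits 4U 1608-52, of mass $1.74\,M_\odot$, by an anisotropic solution with $\omega=-1$, $\beta=0.08$ and $B_g=60$ MeV/fm³. For these parameters, (14) gives $M\le1.39\,M_\odot$. Any such fit must therefore have $p_t>p$ somewhere, whatever metric ansatz is used.

## 6 Stability window

The restriction $B_g\ge B_*$ expresses the requirement that nuclei do not decay into two-flavour quark matter [3,22]. Dark energy raises the energy per baryon. If it accompanies two-flavour matter as well, smaller bag constants become admissible, and smaller bag constants give heavier stars. Monotonicity in $\beta$ at fixed $B_g$ does not decide which of the two effects wins.

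As in Ref. [10], define the energy per baryon as the total energy density divided by the baryon density $n$, at zero total pressure. Massless two-flavour matter has $\rho^Q=B_g+Cn^{4/3}$, with a constant $C$, and $p^Q=(\rho^Q-4B_g)/3$. At $p=0$,
$$\rho^Q=\frac{4B_g}{1+3\omega\beta},\qquad Cn^{4/3}=\frac{3B_g(1-\omega\beta)}{1+3\omega\beta}.$$
Its energy per baryon $E_2=(1+\beta)\rho^Q/n$ thus satisfies
$$E_2^4=\frac{256}{27}\,C^3B_g\,\frac{(1+\beta)^4}{(1+3\omega\beta)(1-\omega\beta)^3}.$$
We require $E_2$ to be at least its value at $\beta=0$, $B_g=B_*$. This gives the enlarged window
$$B_g\ge B_*\,\frac{(1+3\omega\beta)(1-\omega\beta)^3}{(1+\beta)^4}.\tag{15}$$

**Theorem 3.** *Let $\omega\le-1/3$ and $\beta>0$, let $m_s$ be arbitrary, and let $B_g$ satisfy (15). Then every static bag-model hybrid star with $p_t\le p$ obeys*
$$M\le M_*\,\frac{(1+\beta)(1+3\omega\beta)^{1/2}}{(1-\omega\beta)^{3/2}}<M_* .\tag{16}$$

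*Proof.* The first inequality follows on inserting (15) into (14). The fraction increases with $\omega$, so its square is at most $(1+\beta)^2(1-\beta)/(1+\beta/3)^3$. This is less than one, since
$$(1+\beta)^2(1-\beta)=(1+\beta)(1-\beta^2)<1+\beta<(1+\beta/3)^3 .\qquad∎$$

The value $M_*$ is reached at $\beta=0$, $m_s=0$ and $B_g=B_*$. It is therefore the maximum mass over the whole parameter space of the isotropic model.

The exponent $1$ is just what this argument needs. At $\omega=-1/3$, the fraction in (16) is $1+O(\beta^2)$. An exponent $\gamma<1$ in Theorem 1(i) would multiply it by $K^{1-\gamma}=1+2(1-\gamma)\beta+O(\beta^2)$, and the bound would exceed $M_*$ for small $\beta$.

Even in the enlarged window, (16) shows that a star of $1.94\,M_\odot$ requires $\beta<0.018$ for $\omega=-1$ and $\beta<0.24$ for $\omega=-1/3$.

## 7 Discussion

We have turned the numerically observed decrease of the maximum mass and radius with the dark energy coupling into the explicit law (13). It holds for an infinite-dimensional class of equations of state, needs no metric ansatz, and treats the strange quark mass exactly. It doubles the mass exponent supplied by the usual scaling argument. This gain is enough to show that dark energy cannot raise the maximum mass anywhere in the stability window.

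Theorem 1 makes no reference to dark energy. It applies to any admixture that multiplies the energy density of such matter by at least a fixed factor at given pressure.

The results have the following limitations.

- We do not claim that the mass exponent $1$ is optimal. The values of Ref. [10] in Table 1 correspond to exponents between $1.09$ and $1.15$, so little room remains.
- We have not proved the exponent $1$ without (C2). In that case only Theorem 1(ii) is established.
- Matter with $v^2>1/3$, rotating stars and stars with $p_t>p$ are not covered.
- The numerical limits on $\beta$ rely on the published value of $M_*$. The inequalities themselves use no numerical input.
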